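\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Sym}{Sym}
\newenvironment{pf}[1][Proof]{\medskip\noindent{\bf #1:} }{\hfill$\square$\medskip}

\begin{document}
\title{{\Large Arrangements of symmetric products and monomial ideals}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blagojevi\'c, Gruji\'c and \v Zivaljevi\'c decomposed the homology of a
union of subspaces $D+SP^{n-|D|}(X)$ of a symmetric product $SP^n(X)$
in terms of the pairs $(SP^j(X),SP^{j-1}(X))$ and the truncations of
the intersection poset. We give a short proof of their formula, for all
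admissible Hausdorff spaces and all coefficient groups. The homology of
the union is computed by a monomial ideal in the polynomial ring on the
singular simplices of $X$, and one linear change of variables splits
this ideal into the required summands. Steenrod's theorem is not
assumed. The same splitting yields their theorem on diagrams of
symmetric products and the homology of the complement. We also derive
their formula for the end cohomology of $SP^n(M_{g,k})$ from a single
exact sequence.
\end{abstract}

\section{Arrangements of symmetric products}
\label{sec:intro}

The Goresky--MacPherson formula \cite{GM} breaks the cohomology of the
complement of a linear subspace arrangement into summands that can be
read off from the intersection poset. Ziegler and \v Zivaljevi\'c
\cite{ZZ} explained this decomposition by means of diagrams of spaces.
Their method, developed further in \cite{WZZ}, applies to many
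arrangements that are not linear.

\medskip
Symmetric products provide one such class. We write the points of
$SP^d(X)=X^d/S_d$ as divisors $D=z_1+\dots+z_d$, and put $|D|=d$.
Divisors $D_1,\dots,D_r$ of order at most $n$ determine the arrangement
\begin{equation}\label{eqn:arr}
\cA=\{D_i+SP^{n-|D_i|}(X)\}_{i=1}^r
\end{equation}
in $SP^n(X)$. Distinct points of $S^2$, for example, give the generic
hyperplane arrangements of Hattori \cite{Hattori}. The homology of
$\bigcup\cA$ was computed by Blagojevi\'c, Gruji\'c and
\v Zivaljevi\'c \cite[Theorem~1.9]{BGZ}, and we know of no proof other
than theirs. It replaces the union by a homotopy colimit and passes
through an ``ample space'' diagram to a diagram of standard inclusions.
It then extends Steenrod's splitting theorem to such diagrams, by an
induction on the poset that uses a relation of proper domination.

\medskip
The proof given here needs none of these constructions. If divisors are
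written multiplicatively, the union becomes an ideal. Retract $X$ onto
a contractible subspace $C$ containing the points of all the $D_i$, and
call the retraction $\rho$. The substitution
$\sigma\mapsto\sigma-\rho\sigma$ on the simplices not contained in $C$
leaves the generators of the ideal alone. It therefore splits the ideal
as a tensor product, in which one factor depends only on $(X,C)$ and
the other is computed by the nerve theorem. This is the content of
Section~\ref{sec:union}. Sections~\ref{sec:diagrams} and
\ref{sec:complement} read off the other decomposition theorems of
\cite{BGZ}. Section~\ref{sec:aux} checks that the algebraic model
computes singular homology, without assuming that $X$ is a
$CW$-complex.

\medskip
The ingredients are classical. The study of symmetric products through
symmetric powers of simplicial abelian groups is due to Dold
\cite{Dold58}. Splitting off the base point is a known route to
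Steenrod's theorem; compare \cite{Dold58}, \cite{Spanier} and
\cite{Dold62}. The description of the intersection poset by monomials
is already in \cite{BGZ}, and its relation to the monomial ideal is
familiar from the lcm-lattice of \cite{GPW}. What we add is the
observation that splitting off all of $C$, rather than a point,
decomposes the whole arrangement at once.

\subsection{Homology of the union}
\label{sec:union}

\begin{defin}[{\cite[Definition~1.14]{BGZ}}]
A space $X$ is {\em admissible} if, for every finite set $F\subset X$
and every $y\in F$, there is a subspace $C\supset F$ which strongly
deformation retracts to $y$ and whose inclusion in $X$ is a closed
cofibration.
\end{defin}

\noindent{\bf Conventions:} Throughout, $X$ is an admissible Hausdorff
space with base point $y$, and $\bA$ is an abelian group. (The formula
is false without a separation axiom; see Remark~\ref{rem:hausdorff}.)
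We often write $SP^j$ for $SP^j(X)$. We identify $SP^{j-1}$ with
$y+SP^{j-1}\subset SP^j$; the space $SP^0$ is a point and $SP^{-1}$ is
empty. The symbol $S_\ast$ denotes integral singular chains, or
simplicial chains in the case of an order complex $\Delta(P)$. We put
\[
Q_j:=S_\ast(SP^j,SP^{j-1}).
\]
All our chain complexes are free and nonnegatively graded. A map
inducing an isomorphism in homology is therefore a chain homotopy
equivalence, written $\simeq$, and it remains one after tensoring. A
simplicial abelian group is regarded as a chain complex in the usual
way. By the Eilenberg--Zilber theorem, the dimensionwise tensor product
of simplicial abelian groups is naturally equivalent to the tensor
product of their chain complexes.

\medskip
As in \cite{BGZ}, the intersection poset $P$ of (\ref{eqn:arr})
consists of the divisors $I$ with $|I|\le n$ that are least upper
bounds of nonempty subfamilies of $D_1,\dots,D_r$. Its rank function is
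$\mu(I)=n-|I|$. Let $m$ and $M$ be the least and the greatest value of
$\mu$, and let $P_j:=\{I\in P\mid\mu(I)\ge j\}$.

For a space $Z$, let $R(Z)$ be the simplicial ring which in dimension
$q$ is the polynomial ring over $\Z$ whose variables are the singular
$q$-simplices of $Z$. Faces and degeneracies act on the variables.
Let $R^d(Z)$ be its part of polynomial degree $d$, with $R^d(Z)=0$ for
$d<0$. A point of $Z$ gives a variable in every dimension, namely the
constant simplex, so a divisor gives a monomial. Least upper bounds of
divisors become least common multiples. If $Z\subset X$ contains the
points of all the $D_i$, we define the simplicial ideal
\[
J(Z):=(D_1,\dots,D_r)\subset R(Z),\qquad J^d(Z):=J(Z)\cap R^d(Z).
\]
A monomial $\sigma_1\cdots\sigma_n$ determines the singular simplex
$t\mapsto\sigma_1(t)+\dots+\sigma_n(t)$ of $SP^n(X)$. This defines a
chain map $\theta:R^n(X)\to S_\ast(SP^n(X))$.

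\begin{prop}\label{prop:model}
For every arrangement {\rm(\ref{eqn:arr})}, the map $\theta$ restricts
to an equivalence $J^n(X)\simeq S_\ast(\bigcup\cA)$.
\end{prop}

For a $CW$-complex this expresses the standard fact that symmetric
products commute with geometric realization. A direct proof for all
admissible $X$ is in Section~\ref{sec:aux}. Taking the single divisor
$0$, and then the single divisor $y$, we get
\begin{equation}\label{eqn:special}
R^j(X)\simeq S_\ast(SP^j),\qquad R^j(X)/yR^{j-1}(X)\simeq Q_j .
\end{equation}

The next proposition is the main step.

\begin{prop}\label{prop:split}
Let $\rho:X\to Z$ be a retraction onto a subspace containing the points
of all the $D_i$, and let $W$ be the kernel of
$\rho_\#:R^1(X)\to R^1(Z)$. Then multiplication gives isomorphisms of
simplicial abelian groups
\[
R^n(X)\cong\bigoplus_{j=0}^n\Sym^jW\otimes R^{n-j}(Z),\qquad
J^n(X)\cong\bigoplus_{j=0}^n\Sym^jW\otimes J^{n-j}(Z).
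\]
\end{prop}

\begin{pf}
In each dimension keep the variables that are simplices of $Z$, and
replace every other variable $\sigma$ by $\sigma-\rho\sigma$. This
linear change of variables is invertible, and the elements
$\sigma-\rho\sigma$ form a basis of $W$. Hence
$R(X)=\Sym W\otimes R(Z)$. The decomposition is simplicial because $W$
and $R^1(Z)$ are simplicial subgroups of $R^1(X)$. The generators $D_i$
lie in the second factor, so $J(X)=\Sym W\otimes J(Z)$. Now take the
parts of degree $n$.
\end{pf}

Fix a contractible subspace $C$, as in the definition of admissibility,
which contains $y$ and the points of all the $D_i$. The identity of $C$
is homotopic to a constant map, and a constant map extends over $X$.
By the homotopy extension property there is thus a retraction
$\rho:X\to C$. A contraction of $C$, applied to all factors of a
monomial simultaneously, contracts the simplicial set of monomials of
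degree $d$. So the augmentation is an equivalence
\begin{equation}\label{eqn:point}
R^d(C)\simeq\Z\qquad(d\ge0).
\end{equation}

\begin{prop}\label{prop:nerve}
For $0\le j\le n$ there is an equivalence
$J^{n-j}(C)\simeq S_\ast(\Delta(P_j))$ which respects the
augmentations.
\end{prop}

\begin{pf}
This is the homological nerve theorem (cf.\ \cite[\S10]{Bjorner}), and
we recall the usual argument. For $I\in P_j$ let
$L_I:=I\cdot R^{n-j-|I|}(C)$. Form the double complex
\[
T:=\bigoplus_{I_0<\dots<I_s\ \mathrm{in}\ P_j}L_{I_s},
\]
whose second differential is the alternating sum of the deletions of
the $I_i$. By (\ref{eqn:point}), augmenting each $L_I$ gives
$T\simeq S_\ast(\Delta(P_j))$. On the other hand, let $w$ be a monomial
of $J^{n-j}(C)$. Among the $I\in P_j$ dividing $w$ there is a greatest
one, the least common multiple of the $D_i$ dividing $w$. The chains
$I_0<\dots<I_s$ whose summand contains $w$ therefore form a cone. So
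the inclusions $L_I\subset J^{n-j}(C)$ give $T\simeq J^{n-j}(C)$.
\end{pf}

\begin{theo}[{\cite[Theorem~1.9]{BGZ}}]\label{thm:union}
For every arrangement {\rm(\ref{eqn:arr})}, and for homology with
coefficients in any abelian group $\bA$,
\begin{align*}
H_\ast({\textstyle\bigcup\cA})
&\cong\bigoplus_{j=0}^{n}H_\ast\big((SP^j,SP^{j-1})\times\Delta(P_j)\big)\\
&\cong H_\ast(SP^m\times\Delta(P))\oplus
\bigoplus_{j=m+1}^{M}H_\ast\big((SP^j,SP^{j-1})\times\Delta(P_j)\big).
\end{align*}
\end{theo}

\begin{pf}
Propositions~\ref{prop:model}, \ref{prop:split} (with $Z=C$) and
\ref{prop:nerve} give
\[
S_\ast({\textstyle\bigcup\cA})\simeq
\bigoplus_{j=0}^n\Sym^jW\otimes S_\ast(\Delta(P_j)).
\]
To identify $\Sym^jW$, apply Proposition~\ref{prop:split} to the ideal
$(y)$:
\[
R^j(X)/yR^{j-1}(X)\cong\bigoplus_{i=0}^j\Sym^iW\otimes
\big(R^{j-i}(C)/yR^{j-i-1}(C)\big).
\]
The last factor is $\Z$ for $i=j$, and by (\ref{eqn:point}) it is
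acyclic for $i<j$. Hence $\Sym^jW\simeq Q_j$ by (\ref{eqn:special}).
Tensoring with $\bA$ and taking homology gives the first isomorphism.

We have $P_j=\emptyset$ for $j>M$ and $P_j=P$ for $j\le m$. Moreover,
Proposition~\ref{prop:split}, (\ref{eqn:special}) and (\ref{eqn:point})
give $S_\ast(SP^m)\simeq\bigoplus_{j\le m}Q_j$, which is Steenrod's
theorem. The terms with $j\le m$ therefore add up to
$H_\ast(SP^m\times\Delta(P))$.
\end{pf}

\subsection{Diagrams of symmetric products}
\label{sec:diagrams}

The extension of Steenrod's theorem to diagrams was not needed above.
It is the case $Z=\{y\}$ of the same change of variables.

Let $P$ now be any finite poset, let $\mu:P\to\{0,1,2,\dots\}$ be order
reversing, and put $P_j:=\{p\mid\mu(p)\ge j\}$. The associated
{\em simple diagram} has $\cD(p)=SP^{\mu(p)}$, and for $q\le p$ its map
$\cD(p)\to\cD(q)$ adds $(\mu(q)-\mu(p))y$. A monotone map $f:P\to P'$
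with $\mu\le\mu'\circ f$ induces a morphism of simple diagrams, again
by adding copies of $y$.

\begin{theo}[{\cite[Theorems~1.8, 1.11 and Proposition~1.12]{BGZ}}]
\label{thm:diagram}
Let $c_0<\dots<c_k$ be the values of $\mu$. With coefficients in $\bA$,
\begin{align*}
H_\ast(\mathbf{hocolim}\,\cD)
&\cong\bigoplus_{j\ge0}H_\ast\big((SP^j,SP^{j-1})\times\Delta(P_j)\big)\\
&\cong H_\ast(SP^{c_0}\times\Delta(P))\oplus\bigoplus_{i=1}^k
H_\ast\big((SP^{c_i},SP^{c_{i-1}})\times\Delta(P_{c_i})\big).
\end{align*}
The morphism induced by $f$ preserves the first decomposition, and acts
on its $j$-th summand through the map $\Delta(P_j)\to\Delta(P'_j)$.
\end{theo}

\begin{pf}
The homology of a homotopy colimit is computed, naturally, by the
double complex $\bigoplus_{p_0<\dots<p_s}S_\ast(\cD(p_s))$; see
\cite[Chapter~XII]{BK}. By (\ref{eqn:special}) we may replace
$S_\ast(SP^d)$ by $R^d(X)$, and adding $y$ then becomes multiplication
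by $y$. Proposition~\ref{prop:split} with $Z=\{y\}$ reads
\begin{equation}\label{eqn:steenrod}
R^d(X)=\bigoplus_{j\le d}y^{d-j}\Sym^jW,\qquad
\Sym^jW\cong R^j(X)/yR^{j-1}(X)\simeq Q_j .
\end{equation}
Multiplication by $y$ is the identity on each $\Sym^jW$. The summand
$\Sym^jW$ occurs over $p_0<\dots<p_s$ exactly when this chain lies in
$P_j$. The double complex is therefore
$\bigoplus_j\Sym^jW\otimes S_\ast(\Delta(P_j))$, and $f$ acts on the
second factors only. This proves the first isomorphism and its
naturality.

For the second, note that $P_j=P$ for $j\le c_0$, that $P_j=P_{c_i}$
for $c_{i-1}<j\le c_i$, and that $P_j=\emptyset$ for $j>c_k$. It
remains to group the terms by means of
\begin{equation}\label{eqn:block}
S_\ast(SP^b,SP^a)\simeq\bigoplus_{a<j\le b}Q_j\qquad(-1\le a\le b),
\end{equation}
which follows from (\ref{eqn:steenrod}) and
Proposition~\ref{prop:model}.
\end{pf}

\subsection{Homology of the complement}
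\label{sec:complement}

We return to the arrangement (\ref{eqn:arr}) and its intersection
poset. By Propositions~\ref{prop:split} and \ref{prop:nerve}, the
inclusion $J^n(X)\subset R^n(X)$ is equivalent to the direct sum of the
maps $Q_j\otimes S_\ast(\Delta(P_j))\to Q_j$ given by the
augmentations. These are split surjections for $j\le M$, and their
domains vanish for $j>M$. Using (\ref{eqn:block}), we see that the map
$H_\ast(\bigcup\cA)\to H_\ast(SP^n)$ has cokernel $H_\ast(SP^n,SP^M)$.
With rational coefficients its kernel is
\[
\bigoplus_{j\le M}H_\ast(SP^j,SP^{j-1})\otimes\tilde H_\ast(\Delta(P_j)).
\]
These are the formulas of \cite[Section~1.4]{BGZ}. For a closed
orientable surface $M_g$ of genus $g$ we obtain an explicit answer with
arbitrary coefficients. As usual, $\tilde H_{-1}(\emptyset;\bA)=\bA$.

\begin{theo}\label{thm:complement}
For every arrangement {\rm(\ref{eqn:arr})} in $SP^n(M_g)$,
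\[
H^s\big(SP^n(M_g)\setminus{\textstyle\bigcup\cA};\bA\big)\cong
\bigoplus_{0\le a\le j\le n}
\tilde H_{2(n-j)+a-s-1}(\Delta(P_j);\bA)^{\oplus\binom{2g}{a}}.
\]
\end{theo}

\begin{pf}
The space $SP^n(M_g)$ is a closed oriented $2n$-manifold, and
$\bigcup\cA$ is an algebraic subset of it, hence a subpolyhedron. By
duality the left side is $H_{2n-s}(SP^n,\bigcup\cA;\bA)$. This group is
computed by
\[
R^n(X)/J^n(X)\simeq\bigoplus_{j=0}^n
Q_j\otimes\big(R^{n-j}(C)/J^{n-j}(C)\big),\qquad X=M_g .
\]
By (\ref{eqn:point}) and Proposition~\ref{prop:nerve}, the last factor
has homology $\tilde H_{\ast-1}(\Delta(P_j))$. The homology of $Q_j$ is
free. It has rank $\binom{2g}{a}$ in dimension $2j-a$ for
$0\le a\le j$, and vanishes in other dimensions \cite{Mac62a},
\cite[\S2]{KS}. The K\"unneth formula completes the proof.
\end{pf}

\subsection{The auxiliary comparison}
\label{sec:aux}

It remains to prove Proposition~\ref{prop:model}. We use the standard
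local-to-global argument for comparing two homology theories; see
\cite[Chapter~VI]{Bredon} for its cosheaf form, and \cite{Petersen} for
a related comparison in cohomology.

First, every $z\in X$ has an open neighborhood $V_z$ which can be
deformed in $X$ to $z$, keeping $z$ fixed. To see this, take a closed
cofibration $C_z\subset X$ such that $C_z$ strongly deformation
retracts to $z$, and a retraction
$(f,\tau):X\times[0,1]\to X\times\{0\}\cup C_z\times[0,1]$. Then $f$
deforms $V_z:=\{x\mid\tau(x,1)>0\}$ into $C_z$, keeping $C_z$ fixed,
and we follow this by the contraction of $C_z$.

\begin{pf}[Proof of Proposition~\ref{prop:model}]
Put $U:=\bigcup\cA$. For an open set $O\subset U$, let
$K(O)\subset J^n(X)$ be the subcomplex spanned by the monomials $w$ for
which the simplex $\theta(w)$ lies in $O$. Let $G_\ast(O)$ be the
homology of the mapping cone of $\theta:K(O)\to S_\ast(O)$. Since
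$K(U)=J^n(X)$, we must show that $G_\ast(U)=0$.

\medskip\noindent
{\bf Claim~1:} $G_\ast$ has Mayer--Vietoris sequences for pairs of open
sets.

\medskip
An affine map $\alpha$ of standard simplices acts on monomials by
$\sigma_1\cdots\sigma_n\mapsto(\sigma_1\alpha)\cdots(\sigma_n\alpha)$.
This action preserves divisibility by $D_i$ and commutes with $\theta$.
Barycentric subdivision and its chain homotopy to the identity are
universal linear combinations of such maps. The usual proof of the
theorem on small chains \cite[Proposition~2.21]{Hatcher} thus gives
$K(O_1)+K(O_2)\simeq K(O_1\cup O_2)$, just as for $S_\ast$. Since also
$K(O_1)\cap K(O_2)=K(O_1\cap O_2)$, the claim follows.

\medskip\noindent
{\bf Claim~2:} Each $E\in O$ has an open neighborhood $O'\subset O$ for
which the map $G_\ast(O')\to G_\ast(O)$ is zero.

\medskip
Write $E=\sum m_zz$ with the points $z$ distinct. As $X$ is Hausdorff,
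we may shrink the sets $V_z$ so that they are disjoint and
$V_z\setminus\{z\}$ contains no point of any $D_i$. Their deformations
combine to a homotopy $h:\bigcup V_z\times[0,1]\to X$, which fixes
every point of a $D_i$ lying in its domain. The divisors in $U$ with
exactly $m_z$ points in each $V_z$ form an open neighborhood $N$ of
$E$. The homotopy $h$ deforms $N$ within $U$ to $E$, keeping $E$ fixed.
Let $O'$ be the set of points of $N$ whose tracks stay in $O$. It
contains $E$, and it is open because $[0,1]$ is compact.

Applying $h$ to all factors of a monomial, and using the standard
triangulation of the prism, we get a chain homotopy $K(O')\to K(O)$.
It commutes under $\theta$ with the prism operator
$S_\ast(O')\to S_\ast(O)$. At the end of the homotopy every monomial
has become the monomial $E$. The map of mapping cones is therefore
homotopic to one that factors through the cone of
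$\theta:\Z\cdot E\to S_\ast(\{E\})$, where $\Z\cdot E$ is spanned by
the monomial $E$ in each dimension. This last map is an isomorphism,
which proves the claim.

\medskip
We now show by induction on $d$ that $G_d(O)=0$ for all open
$O\subset U$. This is clear for $d<0$. If it holds for $d-1$, then
$G_d(O_1)\oplus G_d(O_2)\to G_d(O_1\cup O_2)$ is always onto, by
Claim~1. A class in $G_d(O)$ is carried by a compact set, so it comes
from a finite union of sets $O'$ as in Claim~2. It is then a sum of
classes coming from the individual sets $O'$, and all of these vanish.
\end{pf}

\begin{rem}\label{rem:hausdorff}
No separation axiom is stated in \cite{BGZ}, but one has to be
understood. The indiscrete space $X=\{x_1,x_2\}$ is admissible, with
$C=X$. For $n=1$ and $D_i=x_i$ the union $\bigcup\cA=X$ is path
connected, while the formula of Theorem~\ref{thm:union} would give
$H_0\cong\bA^2$. Apart from the Hausdorff axiom we have assumed only
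admissibility. In particular $X$ need not be a $CW$-complex, which is
the setting in which Steenrod's theorem is quoted in \cite{BGZ}.
\end{rem}

\section{Application to punctured surfaces}

\subsection{End cohomology groups}

Let $M_{g,k}$ be $M_g$ with $k\ge1$ points removed. The end cohomology
of a manifold $Y$ is
$E^p(Y):=\mathbf{colim}_K\,H^p(Y\setminus K;\Q)$, where $K$ runs over
the compact subsets. In \cite{BGZ} the arrangement formulas are applied
to compute it for $Y=SP^n(M_{g,k})$. This recovers the result of
\cite{BGZ03} that, for given $n$ and $2g+k$, the homeomorphism type of
$Y$ determines $g$ when $2g\ge n$. The restriction on $g$ was later
removed by Gugnin \cite{Gugnin}, using characteristic classes; see
\cite{CG} for non-orientable surfaces.

The computation can be made without arrangements, by Macdonald's method
of invariants \cite{Mac62b}. We use the fact that, for a finite group
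$\Gamma$ acting smoothly on a manifold $N$, the projection identifies
the rational cohomology of $N/\Gamma$ with the $\Gamma$-invariants in
that of $N$, both with and without compact supports
\cite[II.19]{Bredon}.

\begin{theo}[{\cite[Theorem~2.5]{BGZ}}]\label{thm:end}
For $n,k\ge1$,
\[
\dim E^p(SP^n(M_{g,k}))=
\begin{cases}
\binom{2g+k-1}{p}, & p\le n-2,\\[3pt]
\binom{2g+k}{n}-\binom{2g}{n}, & p=n-1\text{ or }p=n,\\[3pt]
\binom{2g+k-1}{2n-1-p}, & p\ge n+1.
\end{cases}
\]
\end{theo}

\begin{pf}
All coefficients are rational. Put $Y:=SP^n(M_{g,k})$ and
$b:=2g+k-1$. The colimit of the exact sequences of the pairs
$(Y,Y\setminus K)$ is the exact sequence
\[
H^p_c(Y)\xrightarrow{\ \phi_p\ }H^p(Y)\longrightarrow E^p(Y)
\longrightarrow H^{p+1}_c(Y)\xrightarrow{\ \phi_{p+1}\ }H^{p+1}(Y).
\]
The nonzero groups of the surface $M_{g,k}$ are among
$H^0\cong H^2_c\cong\Q$ and $H^1\cong H^1_c\cong\Q^b$. The natural map
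$\psi:H^1_c\to H^1$ has rank $2g$, since it is a surjection onto
$H^1(M_g)$ followed by an injection. Taking $S_n$-invariants in the
K\"unneth formula gives
\[
H^a(Y)=\Lambda^aH^1,\qquad H_c^{2n-a}(Y)\cong\Lambda^aH^1_c
\qquad(0\le a\le n),
\]
and the remaining groups of $Y$ vanish. So $\phi_p=0$ for $p\ne n$,
while $\phi_n=\Lambda^n\psi$ has rank $\binom{2g}{n}$. Now
$\dim E^p(Y)=\dim\operatorname{Coker}\phi_p+
\dim\operatorname{Ker}\phi_{p+1}$. This equals $\binom bp$ for
$p\le n-2$ and $\binom b{2n-1-p}$ for $p\ge n+1$. For $p=n-1$ and for
$p=n$ it equals
$\binom b{n-1}+\binom bn-\binom{2g}n=\binom{2g+k}n-\binom{2g}n$.
\end{pf}

\end{document}
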